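\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\let\le\leqslant
\let\ge\geqslant
\def\supp{\operatorname{supp}}
\def\Lk{\operatorname{Lk}}
\def\St{\operatorname{St}}
\def\Mod{\operatorname{Mod}}
\def\Tor{\operatorname{Tor}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}

\begin{document}

\title[Embeddability of RAAGs in dimension three]
   {Embeddability of right-angled Artin groups\\ is decidable in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(\Gamma)$ be the right-angled Artin group on a finite graph $\Gamma$.
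By work of Kim--Koberda and Casals-Ruiz, one can decide whether $A(\Lambda)$
embeds into $A(\Gamma)$ when $A(\Gamma)$ has dimension at most two.
That solution rests on the converse of the Extension Graph Theorem,
which we show to be false in dimension three.
We prove that embeddability is nevertheless decidable in dimension three.
More generally, it is decidable for targets of any dimension $d$ provided that
every non-isolated vertex of $\Lambda$ lies in a clique with at least $d-1$ vertices.
We also obtain algorithms deciding which right-angled Artin groups embed into
the mapping class group of the closed surface of genus two
and into the braid group on five strands.

\medskip\noindent
{\em Keywords\/}:
right-angled Artin groups, embeddability, extension graphs, decision problems.\\
{\em 2020 Mathematics Subject Classification\/}: Primary 20F65; Secondary 20F10, 20F36
\end{abstract}

\maketitle

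\section{Introduction}

By a graph we mean an undirected graph without loops or multiple edges.
The vertex set and the edge set of a graph $\Gamma$ are written $V(\Gamma)$ and $E(\Gamma)$.
The notation $\Lambda\le\Gamma$ means that $\Lambda$ is isomorphic to an induced subgraph
of $\Gamma$, and for groups $H\le G$ means that $H$ is isomorphic to a subgroup of $G$.
We put $g^h=h^{-1}gh$, and we write $C_n$ for the cycle with $n$ vertices.

A finite graph $\Gamma$ determines the \emph{right-angled Artin group}
$$A(\Gamma)=\langle\, V(\Gamma)\mid uv=vu \text{ for } \{u,v\}\in E(\Gamma)\,\rangle .$$
A \emph{clique} is a set of pairwise adjacent vertices.
We write $\dim\Gamma$ for the largest number of vertices in a clique of $\Gamma$.
This is the cohomological dimension of $A(\Gamma)$,
and also the largest rank of a free abelian subgroup of $A(\Gamma)$.

\subsection{The Embeddability Problem}

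We study the following question; see \cite{CSS08,KK13} and \cite[Question 1.1]{LL17}.

\begin{question}[Embeddability Problem]
Can one decide algorithmically, from finite graphs $\Lambda$ and $\Gamma$,
whether $A(\Lambda)\le A(\Gamma)$?
\end{question}

The principal tool has been the \emph{extension graph} $\Gamma^e$ of Kim and Koberda.
Its vertices are the conjugates in $A(\Gamma)$ of the vertices of $\Gamma$,
and distinct vertices are adjacent when they commute.

\begin{theorem}[Extension Graph Theorem \cite{KK13}]\label{thm:EGT}
Let $\Lambda$ and $\Gamma$ be finite graphs with $\Lambda\le\Gamma^e$.
Then $A(\Lambda)\le A(\Gamma)$.
\end{theorem}

\begin{theorem}[Theorem 3.5 in \cite{Cas15}]\label{thm:Cas}
The relation $\Lambda\le\Gamma^e$ between finite graphs $\Lambda$ and $\Gamma$ is decidable.
\end{theorem}

The problem is therefore solved wherever the converse of Theorem~\ref{thm:EGT} is true.
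This includes the following cases:
\begin{enumerate}
\item[(i)] $\dim\Gamma\le 2$ \cite{KK13};
\item[(ii)] $\Gamma$ has no induced cycle or path with four vertices \cite{CDK13};
\item[(iii)] $\Lambda$ is a forest \cite{KK13},
or the complement of a disjoint union of paths \cite{Kat17}.
\end{enumerate}
Counterexamples to the converse were found by Casals-Ruiz, Duncan and Kazachkov \cite{CDK13},
with $\dim\Gamma=4$, and by Lee and Lee \cite{LL17}, with complements of trees.
For $\Gamma$ without induced $C_4$, Abgrall, Gurieva and Horbez \cite{AGH26} recently
solved a variant of the problem, in which the target may be any graph product
of free abelian groups over $\Gamma$.

\subsection{Main result}

The converse of Theorem~\ref{thm:EGT} already fails in dimension three.
In Proposition~\ref{prop:example} we give a graph $\Gamma$ with eight vertices and
$\dim\Gamma=3$ such that $A(C_7)\le A(\Gamma)$ and $C_7\not\le\Gamma^e$.
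Our main result solves the Embeddability Problem in this dimension,
and for embeddings of codimension at most one in every dimension.

Call a graph \emph{$k$-covered} if each of its non-isolated vertices
lies in a clique with at least $k$ vertices. Every graph is $2$-covered.

\medskip\noindent\textbf{Main Theorem} (Corollary~\ref{cor:main}).
\emph{There is an algorithm which, given finite graphs $\Lambda$ and $\Gamma$
with $\dim\Gamma\le3$, decides whether $A(\Lambda)\le A(\Gamma)$.
The same holds for $\Gamma$ of arbitrary dimension
if $\Lambda$ is $(\dim\Gamma-1)$-covered.}

\medskip
We prove this by means of an effective substitute for the converse of
Theorem~\ref{thm:EGT}. In dimension three it reads as follows (Theorem~\ref{thm:list}).
From $\Lambda$ one can compute finitely many graphs $\Delta_1,\ldots,\Delta_m$
such that, for every $\Gamma$ with $\dim\Gamma\le 3$,
$$A(\Lambda)\le A(\Gamma)\quad\Longleftrightarrow\quad
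\Delta_i\le\Gamma^e\ \text{ for some } i.$$

\subsection{Mapping class groups and braid groups}

Let $S$ be an orientable surface of genus $g$ with $p$ punctures,
and let $\xi(S)=3g-3+p$. We assume $\xi(S)\ge2$ throughout.
Write $\Mod(S)$ for its mapping class group and $\mathcal C(S)$ for its curve graph.
Deciding which right-angled Artin groups embed into a given mapping class group
or pure braid group is Problems 1.1 and 1.2 of \cite{KaKu18}; see also \cite{KK14}.
Kim and Koberda \cite{KK16} proved that $A(\Lambda)\le\Mod(S)$ is equivalent to
$\Lambda\le\mathcal C(S)$ when $\xi(S)=2$.

The same graphs $\Delta_1,\ldots,\Delta_m$ govern the case $\xi(S)=3$.
Consequently one can decide whether $A(\Lambda)$ embeds into the mapping class group of
the closed surface of genus two, the three-punctured torus or the six-punctured sphere,
and whether it embeds into the braid group $B_5$ (Corollary~\ref{cor:mcg}).

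\subsection{Outline of the proof}

A theorem of Kim and Koberda reduces the problem to homomorphisms
that send each vertex to a product of powers of commuting vertices.
Two difficulties remain. There are infinitely many choices of exponents,
and injectivity cannot be read off from which generators have commuting images.
For instance, in the product of free groups $\langle y,c\rangle\times\langle z,b\rangle$,
the elements $a=yz^{-1}$, $b$, $c$ commute exactly as the standard generators of
$\Z*\Z^2$ do, yet the commutators $[a,b]$ and $[a,c]$ commute.

\begin{definition}
A homomorphism $\psi:A(\Lambda)\to A(\Delta)$ is an \emph{edge homomorphism} if
for each $v\in V(\Lambda)$ we have $\psi(v)=v_+v_-^{-1}$,
where $v_+$ and $v_-$ are adjacent vertices of $\Delta$.
\end{definition}

There are only finitely many edge homomorphisms between two given groups.
The proof consists of three steps.
\begin{enumerate}
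\item[(i)] Under the hypothesis of the Main Theorem, it suffices to consider
edge homomorphisms (Proposition~\ref{prop:edge}).
\item[(ii)] An edge homomorphism is injective if and only if
an associated infinite square complex has trivial first rational homology
(Proposition~\ref{prop:H1}).
\item[(iii)] This vanishing is decidable (Theorem~\ref{thm:inj}).
\end{enumerate}
Steps (ii) and (iii) hold in all dimensions.
In (iii), the homology is controlled by finitely many sets of words.
Higman's lemma shows that these are regular languages, but it does not provide automata.
We find the automata by characterizing the languages as the unique solution
of a recursion that can be checked algorithmically.

The elements $v_+v_-^{-1}$ are the generators used by Dicks and Leary \cite{DL99}
for Bestvina--Brady groups. Chang and Ruffoni \cite{CR22} studied when those
coming from a spanning tree give a right-angled Artin presentation.
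The minimization of supports in (i) refines an idea from \cite{KK13,KK16}.
The nerves in (iii) play the role of the descending links of \cite{BB97}.
Higman's lemma is a familiar source of algorithms for systems
in which letters may be deleted; see \cite{AJ96}.

\subsection{Remaining questions}

Step (i) fails in dimension four, where our argument only bounds supports by three vertices.
Step (iii) gives no bound on the running time.

\begin{question}
Is embeddability decidable when $\dim\Gamma=4$?
What is its complexity when $\dim\Gamma=3$?
\end{question}

\subsection{Organization}
Section~\ref{sec:prelim} collects the results that we quote.
Sections~\ref{sec:edge}, \ref{sec:homology} and~\ref{sec:decide} carry out the three steps.
Section~\ref{sec:main} contains the proof of the Main Theorem,
the applications to surfaces, and the example with $C_7$.

\section{Preliminaries}\label{sec:prelim}

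For a vertex $v$, let $\Lk(v)$ be the set of its neighbors, and let $\St(v)=\Lk(v)\cup\{v\}$.
A word in $V(\Gamma)^{\pm1}$ is \emph{reduced} if no shorter word represents
the same element of $A(\Gamma)$.
Two reduced words for the same element $g$ differ by interchanges of consecutive
commuting letters. Thus they involve the same set of vertices, the \emph{support} $\supp(g)$.
The following facts are standard; see \cite{Cha07} for background.

\begin{lemma}\label{lem:basic}
Let $\Gamma$ be a finite graph.
\begin{enumerate}
\item[(i)] A word is reduced if and only if it has no subword $v^{\pm1}wv^{\mp1}$
with all letters of $w$ in $\Lk(v)^{\pm1}$.
\item[(ii)] A vertex $v$ commutes with $g$ if and only if\/ $\supp(g)\subset\St(v)$.
\item[(iii)] If $g$ and $h$ commute and have disjoint supports, then every vertex of\/
$\supp(g)$ is adjacent to every vertex of\/ $\supp(h)$.
\item[(iv)] For nonzero integers $n_v$, the endomorphism $v\mapsto v^{n_v}$ is injective.
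\item[(v)] If $u\ne v$ and $\St(v)\subset\St(u)$, there is an automorphism
sending $v$ to $vu$ and fixing the other vertices.
\end{enumerate}
\end{lemma}

Suppose that $g$ and $h$ commute and that $\supp(g)$ and $\supp(h)$ are cliques.
Then $\supp(g)\cup\supp(h)$ is a clique.
Indeed, if $x\in\supp(g)$ and $y\in\supp(h)$ were distinct and non-adjacent,
the retraction onto the free group $\langle x,y\rangle$ would send $g$ and $h$
to nonzero powers of $x$ and $y$. We use this without further comment.

Let $M(\Gamma)$ be the submonoid of $A(\Gamma)$ generated by $V(\Gamma)$.
Positive words are reduced, so $M=M(\Gamma)$ is presented by the commutation relations.
We use the same symbol for a clique $\kappa$ and for the product of its vertices.
For a nonempty set $\kappa\subset V(\Gamma)$,
\begin{equation}\label{eq:lcm}
\bigcap_{x\in\kappa}Mx=
\begin{cases} M\kappa &\text{if $\kappa$ is a clique,}\\
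\emptyset&\text{otherwise,}\end{cases}
\end{equation}
and likewise for the sets $xM$.
This is because a positive word lies in $Mx$ exactly when it contains
an occurrence of $x$ that commutes with all later letters.

\begin{definition}
A \emph{clique embedding} is an injective homomorphism $\phi:A(\Lambda)\to A(\Delta)$
such that $\supp(\phi(v))$ is a clique for every $v\in V(\Lambda)$.
\end{definition}

\begin{theorem}[Kim--Koberda]\label{thm:KK}
Let $\Lambda$ and $\Gamma$ be finite graphs.
\begin{enumerate}
\item[(i)] If $A(\Lambda)\le A(\Gamma)$, there is a clique embedding
$A(\Lambda)\to A(\Sigma)$ for some finite $\Sigma\le\Gamma^e$.
\item[(ii)] If $A(\Lambda)\le \Mod(S)$, there is a clique embedding
$A(\Lambda)\to A(\Sigma)$ for some finite $\Sigma\le\mathcal C(S)$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 4.3]{KK13}.
For (ii), \cite[Lemma 2.3]{KK14} provides an embedding that sends each vertex to a
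product of powers of Dehn twists about disjoint curves.
One precomposes it with $v\mapsto v^N$ and applies the first part of the next theorem.

\begin{theorem}\label{thm:curve}
Let $\Sigma$ be a finite graph.
\begin{enumerate}
\item[(i)] {\upshape(Koberda \cite{Kob12})}
If\/ $\Sigma\le\mathcal C(S)$, then for large $N$ the map sending each curve to
the $N$-th power of its Dehn twist embeds $A(\Sigma)$ into $\Mod(S)$.
\item[(ii)] {\upshape(Aougab--Biringer--Gaster \cite{ABG17})}
Given $\Sigma$ and $S$, it is decidable whether $\Sigma\le\mathcal C(S)$.
\end{enumerate}
\end{theorem}

Finally we need two results on \emph{regular} languages,
that is, sets of finite words accepted by finite automata.
Regular languages are effectively closed under Boolean operations,
and their emptiness and equality are decidable.

\begin{theorem}[Higman \cite{Hig52}]\label{thm:Higman}
If a set of words over a finite alphabet is closed under deleting letters,
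then it is defined by finitely many forbidden subsequences. In particular it is regular.
\end{theorem}

A \emph{monadic second-order formula} about a word is built from the order on
positions and the predicates ``position $i$ carries the letter $x$''.
It may quantify over positions and over sets of positions.
A free position variable is encoded by marking one letter of the word.

\begin{theorem}[B\"uchi, Elgot, Trakhtenbrot; see \cite{Tho97}]\label{thm:Buchi}
A set of finite words is regular if and only if it is defined by a monadic
second-order formula. The translations in both directions are effective.
\end{theorem}

\section{Reduction to edge homomorphisms}\label{sec:edge}

In this section $\Lambda$ and $\Delta$ are finite graphs.
For a clique embedding $\phi:A(\Lambda)\to A(\Delta)$, put $K_v=\supp(\phi(v))$.
We call $\phi$ \emph{minimal} if $\sum_v|K_v|$ is as small as possible
among all clique embeddings of $A(\Lambda)$ into $A(\Delta)$.

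\begin{lemma}\label{lem:exchange}
Let $\phi$ be minimal, $g\in A(\Lambda)$ and $v\in\supp(g)$.
Then $\supp(\phi(g))$ is not a proper subset of $K_v$.
\end{lemma}

\begin{proof}
Suppose that it is. Let $u\in\St(v)$.
Since $K_u\cup K_v$ is a clique, $\phi(u)$ commutes with $\phi(g)$.
Hence $u$ commutes with $g$, and $\supp(g)\subset\St(u)$.
It follows that $\supp(g)\subset\St(v)\subset\St(t)$ for every $t\in\supp(g)$.
So $\supp(g)$ is a clique, and $g=v^k\prod_{t}t^{m_t}$,
where $k\ne0$ and $t$ runs over $\supp(g)\setminus\{v\}$.

By Lemma~\ref{lem:basic}(v) and (iv), there is an injective endomorphism $\alpha$
of $A(\Lambda)$ sending $v$ to $g$ and fixing the other vertices.
The clique embedding $\phi\circ\alpha$ contradicts the minimality of $\phi$.
\end{proof}

\begin{lemma}\label{lem:size}
Let $\phi$ be minimal. If $v$ lies in a clique of $\Lambda$ with $k$ vertices,
then $|K_v|\le\dim\Delta-k+1$.
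\end{lemma}

\begin{proof}
Let $J$ be such a clique. Then $K=\bigcup_{u\in J}K_u$ is a clique of $\Delta$.
It suffices to show that the homomorphism of free abelian groups
$$\langle J\setminus\{v\}\rangle\longrightarrow\langle K\rangle/\langle K_v\rangle$$
induced by $\phi$ is injective, for then $k-1\le |K|-|K_v|$.

Suppose that $h\ne1$ lies in its kernel. Choose $x\in\supp(\phi(h))\subset K_v$.
Let $p$ and $q$ be the exponents of $x$ in $\phi(h)$ and $\phi(v)$, respectively.
Then $g=v^ph^{-q}$ satisfies $v\in\supp(g)$ and $\supp(\phi(g))\subset K_v\setminus\{x\}$,
contrary to Lemma~\ref{lem:exchange}.
\end{proof}

Let $\Delta^*$ be obtained from $\Delta$ by adding a vertex $*$ adjacent to all other vertices.
Let $\pi:A(\Delta^*)=A(\Delta)\times\langle *\rangle\to A(\Delta)$ be the projection.

\begin{proposition}\label{prop:edge}
\leavevmode
\begin{enumerate}
\item[(i)] If there is an injective edge homomorphism $A(\Lambda)\to A(\Delta^*)$,
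then $A(\Lambda)\le A(\Delta)$.
\item[(ii)] Suppose that every vertex of $\Lambda$ lies in a clique with at least
$\dim\Delta-1$ vertices. If there is a clique embedding $A(\Lambda)\to A(\Delta)$,
then there is an injective edge homomorphism $A(\Lambda)\to A(\Delta^*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)\ \ Elements in the image of an edge homomorphism have exponent sum zero.
Hence the image meets $\ker\pi=\langle*\rangle$ trivially.

(ii)\ \ Let $\phi$ be a minimal clique embedding.
By Lemma~\ref{lem:size}, each $K_v$ has one or two elements.
Let $\{v_+,v_-\}$ be $K_v\cup\{*\}$ in the first case and $K_v$ in the second.
This is an edge of $\Delta^*$, and
$$\phi(v)=\pi(v_+^{p_v}v_-^{-q_v})$$
for some nonzero integers $p_v$ and $q_v$.
If $u$ and $v$ are adjacent, then $\{u_+,u_-,v_+,v_-\}$ is a clique.
Therefore $\psi(v)=v_+v_-^{-1}$ defines an edge homomorphism $\psi:A(\Lambda)\to A(\Delta^*)$.

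We claim that the edges $\{v_+,v_-\}$ are distinct and form a forest.
Otherwise, for some $k\ge2$, there are distinct $v_1,\ldots,v_k\in V(\Lambda)$ and distinct
$x_0,\ldots,x_{k-1}\in V(\Delta^*)$ such that the edge of $v_i$ is $\{x_{i-1},x_i\}$,
where $x_k=x_0$. We may assume that none of $x_1,\ldots,x_{k-1}$ is $*$.
Choose nonzero integers $l_1,\ldots,l_k$ so that, for $1\le i<k$, the exponents of $x_i$ in
$\phi(v_i)^{l_i}$ and $\phi(v_{i+1})^{l_{i+1}}$ are opposite.
For $g=v_1^{l_1}\cdots v_k^{l_k}$, the product $\phi(g)$ telescopes to a power of $\pi(x_0)$.
Its support lies in $K_{v_1}\setminus\{x_1\}$, contrary to Lemma~\ref{lem:exchange}.

Working outward from a root in each tree of the forest, we can now choose
nonzero rational numbers $m_x$, for $x\in V(\Delta^*)$, such that
$m_{v_+}/p_v=m_{v_-}/q_v$ for every $v$. Call this common value $n_v$.
After clearing denominators, all $m_x$ and $n_v$ are nonzero integers.
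Let $\alpha$ and $\beta$ be the endomorphisms of $A(\Lambda)$ and $A(\Delta)$
given by $\alpha(v)=v^{n_v}$ and $\beta(x)=x^{m_x}$. Then
$\phi\circ\alpha=\beta\circ\pi\circ\psi$.
The left side is injective, and hence so is $\psi$.
\end{proof}

\section{A homological criterion for injectivity}\label{sec:homology}

In this section and the next, $\Lambda$ and $\Delta$ are arbitrary finite graphs,
$\psi:A(\Lambda)\to A(\Delta)$ is an edge homomorphism, and $M=M(\Delta)$.
Homology has rational coefficients.

\begin{definition}
The square complex $X=X(\psi)$ has the following cells.
\begin{enumerate}
\item[(i)] The vertices are the elements of $M$.
\item[(ii)] For $v\in V(\Lambda)$ and $\rho\in M$, there is an edge $[v;\rho]$
from $v_+\rho$ to $v_-\rho$, with label $v$.
\item[(iii)] For $\{u,v\}\in E(\Lambda)$ and $\rho\in M$, there is a square $[u,v;\rho]$
attached along the closed path
$[u;v_+\rho]\,[v;u_-\rho]\,[u;v_-\rho]^{-1}\,[v;u_+\rho]^{-1}$.
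\end{enumerate}
\end{definition}

The path in (iii) is well defined because $\{u_+,u_-,v_+,v_-\}$ is a clique.
Edges preserve word length, so $X$ is the disjoint union of finite complexes $X_n$,
where the vertices of $X_n$ have length $n$.
An edge path has a label $w$, which is a word in $V(\Lambda)^{\pm1}$.
If the path runs from $\sigma$ to $\tau$, then
\begin{equation}\label{eq:label}
\sigma=\psi(w)\,\tau\quad\text{in } A(\Delta).
\end{equation}

\begin{proposition}\label{prop:H1}
The edge homomorphism $\psi$ is injective if and only if $H_1(X)=0$.
\end{proposition}

\begin{proof}
Assume first that $H_1(X)=0$.
Let $R$ and $U$ be the monoid algebras of $M(\Lambda)$ and $M(\Delta)$ over $\Q$,
graded by word length. The formula $\theta(v)=v_+-v_-$ defines a homomorphism
$\theta:R\to U$ of graded algebras, which makes $U$ a left $R$-module.
The presentation of $R$ gives an exact sequence of right $R$-modules
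$$\bigoplus_{\{u,v\}\in E(\Lambda)}e_{uv}R\longrightarrow
\bigoplus_{v\in V(\Lambda)}e_vR\longrightarrow R\longrightarrow\Q\longrightarrow0,$$
where $e_{uv}\mapsto e_uv-e_vu$ and $e_v\mapsto v$.
Extending the notation $[v;\rho]$ linearly in $\rho$, we have
$$\partial[v;\rho]=-\theta(v)\rho,\qquad
\partial[u,v;\rho]=[u;\theta(v)\rho]-[v;\theta(u)\rho].$$
Thus tensoring the three free modules with $U$ gives, up to sign,
the cellular chain complex of $X$. Hence $\Tor_1^R(\Q,U)=H_1(X)=0$.

Lift a homogeneous basis of $\Q\otimes_RU$ to $U$.
This gives a surjection from a free graded $R$-module onto $U$.
Its kernel $K$ satisfies $\Q\otimes_RK=0$, by the vanishing of $\Tor_1$.
Considering the lowest nonzero degree shows that $K=0$.
So $U$ is a nonzero free $R$-module, and $\theta$ is injective.

Let $\widehat R$ and $\widehat U$ be the completions with respect to degree.
Define a continuous homomorphism $\widehat\theta:\widehat R\to\widehat U$ by
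$$\widehat\theta(v)=(1+v_+)(1+v_-)^{-1}-1=\theta(v)+(\text{terms of degree at least }2).$$
It acts as $\theta$ on terms of lowest degree, so it is injective.
The Magnus homomorphisms $\mu_\Lambda:A(\Lambda)\to\widehat R^\times$ and
$\mu_\Delta:A(\Delta)\to\widehat U^\times$, which send a vertex $x$ to $1+x$,
are injective \cite{DK92}.
Since $\mu_\Delta\circ\psi=\widehat\theta\circ\mu_\Lambda$, the homomorphism $\psi$ is injective.

\medskip
Conversely, assume that $\psi$ is injective.
Then the edges $\{v_+,v_-\}$ are distinct and form a forest $F$ in $\Delta$,
because a cycle would give a relation $(x_0x_1^{-1})(x_1x_2^{-1})\cdots(x_{k-1}x_0^{-1})=1$.
Fix $n\ge1$. To prove $H_1(X_n)=0$ we make the $n$ letters of a vertex distinguishable.

Let $\Lambda[n]$ be the graph with vertices $v^{(i)}$, for $v\in V(\Lambda)$ and $1\le i\le n$,
in which distinct vertices $u^{(i)}$ and $v^{(j)}$ are adjacent when $u\in\St(v)$.
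We call $i$ the \emph{index} of $v^{(i)}$.
Define $\Delta[n]$ in the same way, and define an edge homomorphism
$$\psi_n:A(\Lambda[n])\to A(\Delta[n]),\qquad
\psi_n(v^{(i)})=v_+^{(i)}\bigl(v_-^{(i)}\bigr)^{-1}.$$

\medskip\noindent\textbf{Claim 1.} $\psi_n$ is injective.

\begin{proof}[Proof of Claim 1]
For $\lambda\in\Z^n$, let $f_\lambda$ denote both homomorphisms
$A(\Lambda[n])\to A(\Lambda)$ and $A(\Delta[n])\to A(\Delta)$
given by $x^{(i)}\mapsto x^{\lambda_i}$. Then $f_\lambda\circ\psi_n=\psi\circ f_\lambda$.

Write an element $g\ne1$ as $g_1\cdots g_m$, with
$g_j\in\langle v_j^{(1)},\ldots,v_j^{(n)}\rangle\cong\Z^n$ and $m$ minimal.
If $j<k$ and $v_j=v_k$, then $v_l\notin\St(v_j)$ for some $l$ between $j$ and $k$.
Choose $\lambda$ outside finitely many hyperplanes, so that every $f_\lambda(g_j)$ is
a nonzero power of $v_j$. Then $f_\lambda(g)\ne1$ by Lemma~\ref{lem:basic}(i),
and hence $\psi_n(g)\ne1$.
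\end{proof}

Let $\widetilde X$ be the union of those components of $X(\psi_n)$
whose vertices have exactly one letter of each index.

\medskip\noindent\textbf{Claim 2.} Every closed edge path in $\widetilde X$ is null-homotopic.

\begin{proof}[Proof of Claim 2]
We use induction on the length. Let $w$ be the label of a nonempty closed path.
By \eqref{eq:label} and Claim 1, $w$ represents the identity.
A shortest non-reduced subword of $w$ has the form $a^{\epsilon}w_1a^{-\epsilon}$,
where $\epsilon=\pm1$ and $w_1$ is a reduced word in $\Lk(a)^{\pm1}$.
Let $i$ be the index of $a$.

Along the path, the unique letter of index $i$ in the current vertex performs a walk in
the copy $F^{(i)}\subset\Delta[n]$ of $F$. It takes one step for each label of index $i$.
During $w_1$, this walk begins and ends at the same vertex $y\in\{a_+,a_-\}$.

We show that $w_1$ has no letter of index $i$. Suppose otherwise, and let $x\ne y$ be
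a vertex of this closed walk at maximal distance from $y$ in $F^{(i)}$.
Let $b$ be the vertex of $\Lambda[n]$ corresponding to the last edge of
the geodesic from $y$ to $x$. The walk enters and leaves $x$ along this edge.
Hence $w_1$ has a subword $b^{\delta}w_2b^{-\delta}$, with $\delta=\pm1$, in which
$w_2$ has no letter of index $i$ and labels a path from some $x\rho$ to some $x\rho'$.
Put $h=\psi_n(w_2)$. By \eqref{eq:label}, $x\rho=hx\rho'$.
Killing the generators of index $i$ gives $\rho=h\rho'$. Therefore $h$ commutes with $x$.
It also commutes with $y$, since the letters of $w_2$ lie in $\Lk(a)^{\pm1}$.

The geodesic from $y$ to $x$ gives a reduced word $c$, all of whose letters have index $i$,
such that $\psi_n(c)=yx^{-1}$ and $b\in\supp(c)$.
By Claim 1, $w_2$ commutes with $c$. Their supports are disjoint and $w_2$ is reduced,
so the letters of $w_2$ lie in $\Lk(b)^{\pm1}$ by Lemma~\ref{lem:basic}(iii).
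This is impossible because $w_1$ is reduced.

Now consider an edge of the subpath labeled $w_1$ that leaves a vertex of the form $y\rho$.
Its label is some $b\in\Lk(a)$ of index different from $i$,
and $y\rho$ is left divisible by some $z\in\{b_+,b_-\}$.
Since $z\ne y$, the left version of \eqref{eq:lcm} gives $\rho=z\rho''$.
So the edge is $[b;y\rho'']$. It spans the square $[a,b;\rho'']$ together with $[a;\rho]$,
and its other endpoint is again left divisible by $y$.
We can therefore push the edge labeled $a^\epsilon$ across one square for each letter of
$w_1$, after which it cancels with the edge labeled $a^{-\epsilon}$.
This homotopy shortens the closed path by two.
\end{proof}

Forgetting indices maps the $1$-skeleton of $\widetilde X$ to that of $X_n$.
The boundary of a square $[u^{(i)},v^{(j)};\rho]$ goes to the boundary of a square
if $u\ne v$, and to the zero chain if $u=v$.
So we obtain a map $H_1(\widetilde X)\to H_1(X_n)$.

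Each vertex of $X_n$ has a finite nonempty preimage.
Interchanges of commuting letters lift, so a vertex lying over $v_\pm\rho$ has the form
$v_\pm^{(i)}\tilde\rho$ with $\tilde\rho$ lying over $\rho$.
Thus an edge path in $X_n$ can be lifted from any vertex over its initial point.
Let $\gamma$ be a closed edge path in $X_n$, and lift it repeatedly.
Some vertex over the base point must recur, so a positive power $\gamma^k$ has a closed lift.
By Claim 2, $k[\gamma]=0$. Hence $H_1(X_n)=0$.
\end{proof}

\section{Deciding injectivity}\label{sec:decide}

Put $V=V(\Delta)$. In this section a word is a finite sequence of elements of $V$,
without inverses. Consider the following two \emph{moves} on words.
\begin{enumerate}
\item[(M1)] Interchange two consecutive letters that are equal or adjacent in $\Delta$.
\item[(M2)] For some $v\in V(\Lambda)$, change the \emph{first} letter
from $v_+$ to $v_-$ or from $v_-$ to $v_+$.
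\end{enumerate}
Write $w\approx w'$ if a sequence of moves leads from $w$ to $w'$.
This holds exactly when $w$ and $w'$ represent vertices in the same component of $X$.

To keep track of individual letters, we picture a word as a row of distinguishable
\emph{tokens}, each carrying a letter. Move (M1) interchanges two tokens,
and (M2) changes the letter on the first token.
We write $w\setminus s$ for the word $w$ with the token $s$ removed.
Three properties are immediate.
\begin{enumerate}
\item[(a)] Moves are reversible.
\item[(b)] A sequence of moves from $w$ to $w'$ gives one from $wx$ to $w'x$
that does not touch the last token.
\item[(c)] A sequence of moves from $w$ to $w'$ gives one from $w\setminus s$ to
$w'\setminus s$, by omitting all moves that involve $s$.
\end{enumerate}

\begin{lemma}\label{lem:cancel}
If $wx\approx w'x$ for some $x\in V$, then $w\approx w'$.
\end{lemma}

\begin{proof}
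Fix a sequence of moves from $wx$ to $w'x$.
Let $s$ be the last token of $wx$ and $t$ the last token of $w'x$.
If $s=t$, apply (c). Otherwise, removing $s$, both tokens, and $t$ gives, respectively,
$$w\approx(w'\setminus s)x,\qquad w\setminus t\approx w'\setminus s,\qquad
(w\setminus t)x\approx w'.$$
By (a) and (b), $w\approx(w'\setminus s)x\approx(w\setminus t)x\approx w'$.
\end{proof}

\begin{definition}
For a word $w$, let $N(w)$ be the simplicial complex whose simplices are the nonempty cliques
$\kappa$ of $\Delta$ such that $w\approx w'\kappa$ for some word $w'$.
\end{definition}

Each $N(w)$ is a subcomplex of the finite complex of all cliques of $\Delta$.

\begin{proposition}\label{prop:nerve}
The edge homomorphism $\psi$ is injective if and only if $H_1(X_1)=H_1(X_2)=0$ and
$H_1(N(w))=0$ for every word $w$ of length at least three.
\end{proposition}

\begin{proof}
Let $w$ have length $n\ge3$, and let $Y$ be the component of $X_n$ containing it.
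By Proposition~\ref{prop:H1} and induction on $n$, it suffices to prove
$H_1(Y)\cong H_1(N(w))$ under the assumption $H_1(X_{n-1})=0$.

Right multiplication by $\sigma\in M$ embeds $X$ into itself.
Its image $X\sigma$ consists of the cells $\rho$, $[v;\rho]$ and $[u,v;\rho]$
with $\rho\in M\sigma$.
Since $n\ge3$, we have $\rho\ne1$ for every cell of $Y$.
Hence the subcomplexes $Y_x=Y\cap Xx$, for $x\in V$, cover $Y$.

By \eqref{eq:lcm}, the intersection $\bigcap_{x\in\kappa}Y_x$ equals $Y\cap X\kappa$
if $\kappa$ is a clique, and is empty otherwise. So the nerve of the cover is $N(w)$.
By Lemma~\ref{lem:cancel}, a nonempty $Y\cap X\kappa$ is a copy of a single component of
$X_{n-|\kappa|}$. Thus all nonempty intersections are connected, and $H_1(Y_x)=0$ for all $x$.
The Mayer--Vietoris spectral sequence of the cover therefore has
$E^2_{1,0}=H_1(N(w))$ and $E^1_{0,1}=0$. Hence $H_1(Y)\cong H_1(N(w))$.
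\end{proof}

It remains to determine which complexes occur as $N(w)$.
A \emph{marked word} is a pair $(w,i)$, where $i$ is a position in $w$.
We name the tokens of $w$ by their initial positions.
Thus, for $j\ne i$, the pair $(w\setminus i,j)$ is the word $w$ with its $j$-th letter
marked and its $i$-th letter removed.

For $y\in V$, let $P_y$ be the set of marked words $(w,i)$ such that some sequence of
moves takes $w$ to a word in which token $i$ is last and carries the letter $y$.

\begin{lemma}\label{lem:regular}
Each $P_y$ is regular.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Higman}, the set of all subsequences of members of $P_y$ is regular.
By (c), $P_y$ consists of the words in this set that have exactly one mark.
\end{proof}

Let $Q=(Q_y)_{y\in V}$ be any family of sets of marked words.
For $w=x_1\cdots x_n$ with $n\ge2$, let $D(Q,w)$ be the directed graph on
$\{1,\ldots,n\}\times V$ with an arrow from $(i,y)$ to $(j,z)$ whenever
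$$i\ne j,\qquad z\in\St(y),\qquad (w\setminus i,j)\in Q_z.$$
Define a new family $\Phi(Q)$ as follows.
\begin{itemize}
\item If $n=1$, then $(w,1)\in\Phi(Q)_y$ if and only if $w\approx y$.
\item If $n\ge2$, then $(w,i)\in\Phi(Q)_y$ if and only if $D(Q,w)$ has a directed path,
possibly of length zero, from $(n,x_n)$ to $(i,y)$.
\end{itemize}

\begin{lemma}\label{lem:fixed}
The family $P=(P_y)_{y\in V}$ is the unique solution of\/ $\Phi(Q)=Q$.
\end{lemma}

\begin{proof}
The members of $\Phi(Q)$ of length one do not depend on $Q$, and those of length $n\ge2$
depend only on the members of $Q$ of length $n-1$. So there is at most one solution.
Clearly $P$ and $\Phi(P)$ agree in length one. Let $w=x_1\cdots x_n$ with $n\ge2$.

Along a sequence of moves starting at $w$, record the last token and its letter.
The record starts at $(n,x_n)$. Since the first token is not the last,
the record changes only when (M1) is applied to the last two tokens.
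Suppose that such a move $w'zy\to w'yz$ changes it from $(i,y)$ to $(j,z)$.
Removing token $i$ from the preceding moves shows that $(w\setminus i,j)\in P_z$.
So the record follows an arrow of $D(P,w)$. This proves $P_y\subset\Phi(P)_y$ for all $y$.

For the reverse inclusion, note that $(w,n)\in P_{x_n}$.
Suppose that $(w,i)\in P_y$ and that there is an arrow from $(i,y)$ to $(j,z)$.
Move $w$ to a word $w'y$ with token $i$ last.
By (c) and (a), we can move $w'$ back to $w\setminus i$, with all tokens in their
original order. From there we can move to a word $w''z$ with token $j$ last.
By (b), we can thus move $w'y$ to $w''zy$, and then to $w''yz$ by (M1).
Hence $(w,j)\in P_z$. Induction along directed paths completes the proof.
\end{proof}

\begin{proposition}\label{prop:compute}
Automata accepting the sets $P_y$ can be computed from $\psi$.
\end{proposition}

\begin{proof}
Suppose that the sets $Q_y$ are given by automata.
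By Theorem~\ref{thm:Buchi}, we can write a formula expressing $(w,j)\in Q_z$.
Restricting all its quantifiers to the positions other than $i$ gives a formula expressing
$(w\setminus i,j)\in Q_z$. Hence the arrows of $D(Q,w)$ are definable.

A set of vertices of $D(Q,w)$ is a tuple $(Z_y)_{y\in V}$ of sets of positions.
The vertex $(i,y)$ is reachable from $(n,x_n)$ if and only if it belongs to every such set
that contains $(n,x_n)$ and is closed under arrows. This is a monadic second-order condition.
The words of length one are handled by a finite computation.
So we can compute automata for the sets $\Phi(Q)_y$, and we can test whether $\Phi(Q)=Q$.

Now enumerate all $V$-tuples of automata accepting sets of marked words,
and apply this test to each. By Lemmas~\ref{lem:regular} and~\ref{lem:fixed},
some tuple passes the test, and any tuple that passes accepts $P$.
\end{proof}

\begin{theorem}\label{thm:inj}
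There is an algorithm which, given finite graphs $\Lambda$ and $\Delta$ and an edge
homomorphism $\psi:A(\Lambda)\to A(\Delta)$, decides whether $\psi$ is injective.
\end{theorem}

\begin{proof}
For a nonempty clique $\kappa$ of $\Delta$, let $L_\kappa=\{w:\kappa\in N(w)\}$,
and let $L_\emptyset$ be the set of all words. Let $y\in\kappa$.
If $w$ is moved to $w'y$ with token $i$ last, then $w\setminus i\approx w'$ by (c).
Together with (b), this gives
$$w\in L_\kappa\quad\Longleftrightarrow\quad
(w,i)\in P_y\ \text{ and }\ w\setminus i\in L_{\kappa\setminus\{y\}}\ \text{ for some } i.$$
By Proposition~\ref{prop:compute}, Theorem~\ref{thm:Buchi} and induction on $|\kappa|$,
we can compute automata for all $L_\kappa$.

For a subcomplex $N$ of the complex of cliques of $\Delta$, the set $\{w:N(w)=N\}$
is a Boolean combination of the $L_\kappa$.
So we can decide whether it contains a word of length at least three.
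List the finitely many $N$ for which it does, and compute the first homology of
these complexes and of the finite complexes $X_1$ and $X_2$.
By Proposition~\ref{prop:nerve}, $\psi$ is injective exactly when all these groups vanish.
\end{proof}

\section{Embeddability in dimension three}\label{sec:main}

We now combine Proposition~\ref{prop:edge} with Theorem~\ref{thm:inj}.
For $d=3$, the next theorem places no restriction on $\Lambda$.

\begin{theorem}\label{thm:list}
There is an algorithm which, given $d\ge2$ and a $(d-1)$-covered finite graph $\Lambda$,
produces a finite set $\mathcal L$ of finite graphs with the following properties.
\begin{enumerate}
\item[(i)] For every finite graph $\Gamma$ with $\dim\Gamma\le d$, we have
$A(\Lambda)\le A(\Gamma)$ if and only if $\Delta\le\Gamma^e$ for some $\Delta\in\mathcal L$.
\item[(ii)] For every surface $S$ with $2\le\xi(S)\le d$, we have
$A(\Lambda)\le\Mod(S)$ if and only if $\Delta\le\mathcal C(S)$ for some $\Delta\in\mathcal L$.
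\end{enumerate}
\end{theorem}

\begin{proof}
If $\Lambda$ has at most one vertex, take $\mathcal L=\{\Lambda\}$.
Otherwise let $\Lambda_0$ be the graph $\Lambda$ with its isolated vertices removed.
Let $\mathcal L$ consist of the graphs $\Delta$, up to isomorphism,
that have at most $d\,|V(\Lambda)|$ vertices and satisfy the following conditions:
\begin{enumerate}
\item[(L1)] there is an injective edge homomorphism $A(\Lambda_0)\to A(\Delta^*)$;
\item[(L2)] if $\Lambda_0\ne\Lambda$, then $\Delta$ has at least two vertices
and its complement is connected.
\end{enumerate}
By Theorem~\ref{thm:inj}, the set $\mathcal L$ can be computed.

\medskip\noindent\textbf{Claim 1.} If $\Delta\in\mathcal L$, then $A(\Lambda)\le A(\Delta)$.

\begin{proof}[Proof of Claim 1]
By Proposition~\ref{prop:edge}(i), $A(\Lambda_0)\le A(\Delta)$.
Suppose $\Lambda_0\ne\Lambda$. By (L2), the vertices of $\Delta$ can be listed as
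$x_1,\ldots,x_m$ so that each $x_i$ with $i>1$ is non-adjacent to an earlier vertex.
By Lemma~\ref{lem:basic}(i), $x_1^{x_2\cdots x_m}$ has support $V(\Delta)$.
No vertex of $\Delta$ is adjacent to all the others,
so this element commutes with no vertex of $\Delta$.
Theorem~\ref{thm:EGT} now gives $A(\Delta)*\Z\le A(\Delta)$.
Iterating, $A(\Delta)*\Z*\cdots*\Z\le A(\Delta)$ for any finite number of factors.
Since $A(\Lambda)=A(\Lambda_0)*\Z*\cdots*\Z$, the claim follows.
\end{proof}

\noindent\textbf{Claim 2.} If $\Sigma$ is finite, $\dim\Sigma\le d$, and there is a clique
embedding $A(\Lambda)\to A(\Sigma)$, then $\Delta\le\Sigma$ for some $\Delta\in\mathcal L$.

\begin{proof}[Proof of Claim 2]
Choose $\Delta\le\Sigma$ with as few vertices as possible
such that there is a clique embedding $\phi:A(\Lambda)\to A(\Delta)$.
The supports of the elements $\phi(v)$ cover $\Delta$, so $|V(\Delta)|\le d\,|V(\Lambda)|$.
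Proposition~\ref{prop:edge}(ii), applied to the restriction of $\phi$ to $A(\Lambda_0)$,
gives (L1).

Suppose $\Lambda_0\ne\Lambda$. Then $A(\Lambda)$ is a free product of two nontrivial groups,
so $\Delta$ has at least two vertices.
If the complement of $\Delta$ were disconnected, then $A(\Delta)=A(\Delta_1)\times A(\Delta_2)$
for proper induced subgraphs $\Delta_1$ and $\Delta_2$.
By the choice of $\Delta$, the two components of $\phi$ would have nontrivial kernels
$N_1$ and $N_2$. These intersect trivially, and so they commute.
Take $1\ne g\in N_1$. In a free product, the centralizer of $g$ is infinite cyclic or lies in
a conjugate of a factor. The first case contradicts $N_1\cap N_2=1$.
The second is impossible because a factor contains no nontrivial normal subgroup
of the free product. This proves (L2).
\end{proof}

The ``if'' parts of (i) and (ii) follow from Claim 1 and
Theorems~\ref{thm:EGT} and~\ref{thm:curve}(i).
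The ``only if'' parts follow from Claim 2 and Theorem~\ref{thm:KK},
since $\dim\Gamma^e=\dim\Gamma$ and $\dim\mathcal C(S)=\xi(S)$.
\end{proof}

\begin{corollary}\label{cor:main}
There is an algorithm which, given finite graphs $\Lambda$ and $\Gamma$ such that
$\dim\Gamma\le3$ or $\Lambda$ is $(\dim\Gamma-1)$-covered,
decides whether $A(\Lambda)\le A(\Gamma)$.
\end{corollary}

\begin{proof}
Compute $\mathcal L$ for $d=\max\{3,\dim\Gamma\}$,
and apply Theorem~\ref{thm:Cas} to each of its members.
\end{proof}

\begin{corollary}\label{cor:mcg}
Given a finite graph $\Lambda$, the following are decidable:
\begin{enumerate}
\item[(i)] whether $A(\Lambda)\le\Mod(S)$, for a given surface $S$ such that
$\xi(S)\le3$ or $\Lambda$ is $(\xi(S)-1)$-covered;
\item[(ii)] whether $A(\Lambda)\le B_5$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorems~\ref{thm:list}(ii) and~\ref{thm:curve}(ii).

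For (ii), Lemma~\ref{lem:basic}(iv) shows that a group and its finite index subgroups
contain the same right-angled Artin groups.
The pure braid group on five strands is $G\times\Z$, where $G$ is the pure mapping class group
of the six-punctured sphere. By (i), embeddability into $G$ is decidable.
It suffices to show that $A(\Lambda)\le G\times\Z$ if and only if either $A(\Lambda)\le G$,
or $A(\Lambda\setminus v)\le G$ for some vertex $v$ adjacent to all other vertices.

Sufficiency is clear. Given an embedding into $G\times\Z$,
the kernel of the resulting map $A(\Lambda)\to G$ is cyclic and central.
If it has a generator $g\ne1$, take $v\in\supp(g)$.
By Lemma~\ref{lem:basic}(ii), every vertex of $\supp(g)$ is adjacent to all other vertices.
Hence $v$ is as required, and $\langle g\rangle$ meets $A(\Lambda\setminus v)$ trivially.
\end{proof}

We finish by showing that the set $\mathcal L$ cannot be replaced by $\{\Lambda\}$ when $d=3$.

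\begin{proposition}\label{prop:example}
Let $\Gamma$ be obtained from the path $x_1,x_2,\ldots,x_6$ by adding vertices $y$ and $z$ with
$$\Lk(y)=\{z,x_1,x_2,x_6\},\qquad \Lk(z)=\{y,x_1,x_5,x_6\}.$$
Then $\dim\Gamma=3$ and $A(C_7)\le A(\Gamma)$, but $C_7\not\le\Gamma^e$.
\end{proposition}

\begin{proof}
Removing the vertices $x_3$ and $x_4$, which have degree two, leaves a strip of four triangles
$x_2x_1y$, $x_1yz$, $yzx_6$, $zx_6x_5$.
The induced paths from $x_2$ to $x_5$ in the strip are
$x_2yzx_5$, $x_2yx_6x_5$ and $x_2x_1zx_5$.
Hence $\dim\Gamma=3$, and every induced cycle of $\Gamma$ has length three or six.

Label $C_7$ as $a,x_1,\ldots,x_6$ in cyclic order, and define $\phi:A(C_7)\to A(\Gamma)$
by $\phi(a)=yz^{-1}$ and $\phi(x_i)=x_i$.
Its injectivity is a special case of a theorem in \cite{AGH26}; here is a direct argument. Put
$$H=\langle x_1,\ldots,x_6\rangle,\quad H_a=\langle x_1,x_6\rangle,\quad
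H_y=\langle x_1,x_2,x_6\rangle,\quad H_z=\langle x_1,x_5,x_6\rangle.$$
Let $\Theta$ be the graph with vertex set $H/H_y\sqcup H/H_z$ in which each coset $hH_a$
is an edge joining $hH_y$ to $hH_z$.
It is a forest, because $\langle H_y,H_z\rangle=H_y*_{H_a}H_z$.
Comparing presentations gives $A(\Gamma)=A(\Theta)\rtimes H$ and $A(C_7)=W\rtimes H$,
where $W$ is the free group on $H/H_a$.
The map $\phi$ is the identity on $H$ and sends the basis of $W$ to the elements
$st^{-1}$, one for each edge $\{s,t\}$ of $\Theta$.
For a forest these elements are free generators of the subgroup they generate \cite{DL99}.
So $\phi$ is injective.

By \cite[Lemma 3.1]{KK13}, every finite induced subgraph of $\Gamma^e$ is an induced subgraph
of a graph obtained from $\Gamma$ by repeated doubling.
Here a \emph{double} of $\Sigma$ consists of two copies of $\Sigma$
glued along the subgraph induced by some star $\St(v)$.
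It suffices to show that doubling preserves the absence of induced cycles of
lengths $4$, $5$ and $7$.

Suppose that $\Sigma$ has no such cycle but its double has one, say $C$.
Then $C$ lies in neither copy, so $C\setminus\St(v)$ is disconnected, and hence $v\notin C$.
Since $C\setminus\St(v)$ has at most five vertices,
one of its components has at most two vertices.
This component, its two neighbors on $C$, and $v$ span an induced $C_4$ or $C_5$
in one copy of $\Sigma$, a contradiction.
\end{proof}

\end{document}
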